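\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\setlist[enumerate,1]{label=(\roman*),nosep}
\newcommand{\case}[1]{\medskip\noindent\textsc{#1}}

\title{A computer-free classification of the apex obstructions\\ with connectivity two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobson and K\'ezdy proved that exactly $133$ minor-minimal non-apex graphs have connectivity two. Their proof combines a long case analysis with a computer search. We give a much shorter proof in which the graphs are constructed, verified and counted by hand.
\end{abstract}

\section{Introduction}

A vertex $z$ of a graph $G$ is an \emph{apex} if $G-z$ is planar, and $G$ is an \emph{apex graph} if it has one. An \emph{obstruction} is a non-apex graph all of whose proper minors are apex. There are finitely many obstructions \cite{RS20}, but the full list is unknown. This paper gives a new proof of the following theorem.

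\begin{theorem}[Jobson and K\'ezdy \cite{JK}]\label{main}
Up to isomorphism there are exactly $133$ obstructions with connectivity two. They are the graphs described in Section~\ref{sec:types}.
\end{theorem}

Lipton et al.\ \cite{Lipton} classified the obstructions of connectivity at most one, and those having a $2$-cut that spans an edge or leaves a non-planar component. More recently Pavelescu, Pavelescu and Potter \cite{PPP} found by computer all obstructions with at most $12$ vertices or at most $26$ edges. The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{JK}.

Most of that proof concerns the $72$ obstructions that have a unique $2$-cut $\{a,b\}$ and whose ``heavy'' component $C$ is planar. It bounds the order of $C$ by showing, through dozens of configurations, that the branch vertices of two Kuratowski subgraphs cover $C$. A computer then examines $87{,}816$ candidates for $C$.

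We need neither the bound nor the search. Replacing the other side of the cut by the edge $ab$ gives a proper minor, which has an apex and so supplies a plane drawing. Comparing this drawing with one of $C$ shows that $C$ is not a subdivision of a $3$-connected graph (Proposition~\ref{notpoly}). Hence $C$ splits at one or two vertices, and minimality determines the two sides. The resulting description is uniform enough to verify and count directly.

Several ingredients come from earlier work. The distinction between heavy and light components appears in both \cite{Lipton} and \cite{JK}. From \cite{JK} we take the division into cases and the view of the heavy side as a minimal graph with two roots. The statements in Sections \ref{sec:simple} and \ref{sec:21}--\ref{sec:37}, and Lemma~\ref{minimal}, are essentially theirs. The frames of Section~\ref{sec:frames} are rooted versions of the K-graphs of Glover, Huneke and Wang \cite{GHW}, which Mohar and \v Skoda \cite{MS} applied to graphs with two terminals. Lemma~\ref{faces} is an elementary relative of known results on tripods \cite{RS9} and rooted $K_4$-minors \cite{FW}. Apart from the textbook facts recalled in Section~\ref{sec:prelim}, everything we use is proved here.

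Section~\ref{sec:simple} describes the $2$-cuts of an obstruction. Section~\ref{sec:types} constructs the $133$ graphs and checks that they are obstructions. Sections \ref{sec:21}--\ref{sec:72} show that there are no others.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and a subgraph is often identified with its vertex set. The \emph{Kuratowski graphs} are $K_5$ and $K_{3,3}$, and a \emph{Kuratowski subgraph} is a subdivision of one of them. A \emph{theta} is a subdivision of $K_{2,3}$. A \emph{branch vertex} is a vertex of degree at least three. A \emph{branch} is a path joining two branch vertices through vertices of degree two; it includes its ends.

We use the theorems of Kuratowski and Menger freely, along with two facts about the plane. The first is \emph{gluing}: if $G_1$ and $G_2$ share only the vertices $u,v$, and each $G_i+uv$ is planar, then $G_1\cup G_2$ is planar. Second, if neighbors $v_1,v_2,v_3,v_4$ of a vertex $c$ occur in this cyclic order in a plane graph, then a $v_1v_3$-path and a $v_2v_4$-path that avoid $c$ must meet. We refer to a violation of this as a \emph{crossing at $c$}.

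\begin{lemma}\label{kur}
Let $K$ be a Kuratowski graph and $H$ a subdivision of $K$.
\begin{enumerate}
\item Let $v$ be a vertex, $e$ an edge and $f$ any pair of vertices of $K$. Then $(K+f)-v$ and $(K+f)/e$ are planar, and so is $(K+f)-e$.
\item By contracting within branches, $H$ can be reduced to $K$ while keeping distinct any two given vertices, or any three that are not on one branch. Three vertices on one branch can be kept distinct while $H$ is reduced to $K$ with a single edge subdivided once; they then form that branch.
\end{enumerate}
\end{lemma}

Here $K+f=K$ if $f$ is already an edge. Adding to $K$ a new \emph{path} between the vertices of $f$ therefore gives the same conclusions as in (i), except for the deletion of $e=f$.

\begin{proof}
(i) The first two graphs have at most five vertices and nine edges. For the third we may assume that $K=K_{3,3}$ and $f$ is not an edge. Then $K-e$ is $K_4$ with two disjoint edges subdivided, and every pair of vertices except the ends of $e$ shares a face.

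(ii) Let a branch vertex choose itself, and let any other given vertex choose an end of its branch. By Hall's theorem the choices can be made distinct unless three given vertices lie on one branch. Two vertices on the same branch can be assigned its ends in their natural order. Contract each given vertex to its choice and suppress the remaining vertices of degree two. In the exceptional case, contract the outer two vertices to the ends of their branch.
\end{proof}

Vertices of a plane graph are \emph{cofacial} if one face is incident with all of them. Call a plane graph \emph{polyhedral} if it is a subdivision of a $3$-connected graph. In such a graph we identify a face with its boundary cycle. The following facts are classical; see \cite[Chapter~4]{Diestel} and \cite{MT}.
\begin{enumerate}[label=(F\arabic*)]
\item The drawing on the sphere is unique. So adding a vertex with neighborhood $M$ gives a planar graph if and only if $M$ is cofacial.
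\item Each face is an induced cycle whose deletion leaves a connected graph.
\item Two distinct faces are disjoint or meet in a path, possibly a single vertex.
\end{enumerate}

\begin{lemma}\label{faces}
\begin{enumerate}
\item If three vertices of a connected plane graph are pairwise cofacial but not cofacial, then deleting them leaves two components that are each adjacent to all three.
\item A minimal non-cofacial set $M$ in a polyhedral graph has two, three or four vertices. If $M=\{m_1,\dots,m_4\}$ and $f_k$ is a face containing $M-m_k$, then there is a subdivision of $K_4$ with branch vertices $M$ whose $m_im_j$-branch lies on $f_k$ for both $k\notin\{i,j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Join the three vertices by three new arcs, drawn in three necessarily distinct faces. In either closed disc bounded by these arcs, choose a cycle through the three vertices, allowing the new arcs, whose interior is minimal. Since the vertices are not cofacial, some path runs through this interior between two vertices of the cycle. By minimality its ends are not on the same one of the three sides of the cycle. Hence one end is interior to a side, and lies in a component adjacent to all three vertices.

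(ii) By (F1), a new vertex adjacent to $M$ lies in a Kuratowski subgraph, which by minimality uses all its edges. So $2\le|M|\le4$. For $\{i,j,k,l\}=\{1,2,3,4\}$ take the $m_im_j$-path in $f_k\cap f_l$ given by (F3). Its interior vertices have degree two and lie on no other face, so the six paths are internally disjoint.
\end{proof}

\section{First observations on 2-cuts}\label{sec:simple}

If deletions and contractions turn an obstruction into a non-apex graph, then none was actually performed. We use this constantly. For instance, a connected obstruction cannot have two disjoint non-planar subgraphs.

A \emph{patch on $\{a,b\}$} is a Kuratowski graph containing $a$ and $b$, with the edge $ab$ removed if present. Its other vertices are \emph{inner}. There are three patches, each symmetric in $a$ and $b$. The two \emph{open} patches are $K_5$ and $K_{3,3}$ with an edge removed, and are planar. The \emph{closed} patch is $K_{3,3}$ with $a,b$ on the same side. For every patch $L$, the graph $L+ab$ is non-planar and $3$-connected.

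A graph $J$ with two \emph{roots} $a,b$ is \emph{doubly non-planar} if both $J-a$ and $J-b$ are non-planar.

\begin{lemma}\label{nonapex}
Suppose that $J$ is doubly non-planar and no vertex separates $a$ from $b$ in $J$. Then attaching a patch on $\{a,b\}$ to $J$ gives a non-apex graph.
\end{lemma}

\begin{proof}
Deleting a vertex of the patch leaves $J-a$ or $J-b$. Deleting any other vertex leaves the patch and an $ab$-path in $J$.
\end{proof}

For the rest of this section $G$ is an obstruction with connectivity two.

\begin{lemma}\label{patch}
For every $2$-cut $\{a,b\}$ there is a component $C$ of $G-\{a,b\}$ such that $J=G[C\cup\{a,b\}]$ is doubly non-planar and $L=(G-C)-ab$ is a patch.
\end{lemma}

\begin{proof}
Since $G-a$ is non-planar, we can choose $C$ with $J-a$ non-planar. Then $L-b$ is planar, being disjoint from $J-a$. Hence $J-b$ is non-planar, and so $L-a$ is planar. The proper minor $J+ab$ has an apex, which lies in $C$. If $L+ab$ were planar, gluing would make this vertex an apex of $G$.

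So $L+ab$ has a Kuratowski subgraph; choose it in $L$ if possible. It contains $a$ and $b$. Contract it to a Kuratowski graph, keeping $a\ne b$, and discard the rest of $L$. This turns $L$ into a minor $L'$, with $L'+ab$ non-planar, and with $L'$ non-planar if $L$ is.

We claim that $J\cup L'$ is non-apex. An apex $z$ would lie in $C$. Then $L'$, and hence $L$, would be planar, and the planar graph $J-z$ would have no $ab$-path. Each block of $G-z$ would lie in $L$ or $J-z$, making $G-z$ planar. This proves the claim. Thus nothing was contracted or discarded, and $L$ is a patch.
\end{proof}

So $G-\{a,b\}$ has two components: the \emph{heavy} component $C$ and the \emph{light} component $L^\circ=L-\{a,b\}$. Whenever a $2$-cut is named $\{a,b\}$, the symbols $C,J,L$ have these meanings.

\begin{lemma}\label{apart}
No $2$-cut meets a light component, and the light components of distinct $2$-cuts are disjoint.
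\end{lemma}

\begin{proof}
Let $s\in L^\circ$ and let $t$ be another vertex. If $t\in L$, then $(L+ab)-\{s,t\}$ is connected and $C$ is adjacent to both $a$ and $b$. If $t\in C$, then $L-s$ is connected and each component of $J-t$ contains $a$ or $b$. Either way $G-\{s,t\}$ is connected. Consequently two light components that meet contain each other, and so belong to the same cut.
\end{proof}

A \emph{ring} is a union of three Kuratowski graphs in which each two share exactly one vertex and no vertex lies in all three. Clearly a ring is non-apex.

\begin{lemma}\label{ring}
If some vertex separates $a$ from $b$ in $J$, then $G$ is a ring.
\end{lemma}

\begin{proof}
Write $J=J_a\cup J_b$, where $a\in J_a$, $b\in J_b$, and the two parts share only the separating vertex $c$. If $J_a-a$ were non-planar, then $\{a,c\}$ would be a $2$-cut with $b$ in its light component, contrary to Lemma~\ref{apart}. As $J-a$ is non-planar, it follows that $J_b$ is non-planar. So is $J_a$, by symmetry. Then $J_a-c$ and $J_b-c$ are planar, being disjoint from $J_b$ and $J_a$ respectively. Since $G-c$ is non-planar, $L$ is non-planar. Kuratowski subgraphs of $J_a$, $J_b$ and $L$ meet pairwise, and by Lemma~\ref{kur}(ii) they contract to a ring.
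\end{proof}

\section{The five types of obstructions}\label{sec:types}

\subsection{Construction and count}

\case{Type 1} ($21$ graphs).
(a) Take a Kuratowski graph $K$ and pairs $\{x_1,x_2\}$ and $\{y_1,y_2\}$ of its vertices, which are not one and the same edge. Add a vertex $a$ adjacent to $x_1,x_2$, a vertex $b$ adjacent to $y_1,y_2$, and an open patch on $\{a,b\}$. In $K_5$ the pairs share one vertex or none, giving $2$ choices. In $K_{3,3}$ they are equal ($1$ choice), or they share one vertex or none and zero, one or two of them are edges ($6$ choices). This gives $9\cdot2=18$ graphs.

(b) In the wheel with hub $w$ and rim $abyx$, replace $ab$ and $xy$ by open patches. This gives $3$ graphs.

\case{Type 2} ($3$ graphs).
In the complete graph on $a,b,x,y$, replace $ab$ and $xy$ by open patches.

\case{Type 3} ($14$ graphs).
(a) The rings. A Kuratowski graph with a distinguished pair can be chosen in three ways, so there are $\binom53=10$ rings.

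(b) In the complete graph on $a,b,x,w$, replace $ab$, $ax$ and $bx$ by open patches. This gives $4$ graphs.

\case{Type 4} ($23$ graphs).
Take distinct vertices $b,x,w$ of a Kuratowski graph $K$. Add a vertex $a$, the edge $aw$, and patches on $\{a,b\}$ and $\{a,x\}$, not both closed. There are five choices of $(K,b,x,w)$: one with $K_5$, and four with $K_{3,3}$, where either the three vertices are on one side or one of them is alone. Up to exchanging $b$ and $x$ there are four. Unequal patches thus give $3\cdot5$ graphs and equal patches give $2\cdot4$.

\case{Type 5} ($72$ graphs).
Attach any of the three patches on $\{a,b\}$ to one of the following $24$ graphs with roots $a,b$.

(a) $K_{3,4}$, with both roots on the side of size four.

(b) The six \emph{crossed pairs}. Take open patches $L_1$ on $\{a,x\}$ and $L_2$ on $\{b,x\}$ that share only $x$, choose inner vertices $w_i\in L_i$, and add the edges $bw_1$ and $aw_2$. There are three choices for each $(L_i,w_i)$, hence six unordered pairs.

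(c) The seventeen \emph{tight chains}, which we now define. A \emph{core} with root $a$ and \emph{poles} $u,v$ is one of the following graphs (Figure~\ref{cores}); its other vertices are \emph{inner}.
\begin{center}
\begin{tabular}{cl}
$\alpha$ & the complete graph on $a,u,v,p,q$ without the edge $uv$,\\
$\beta$ & the complete bipartite graph with sides $\{a,u,v\}$ and $\{p,q,r\}$,\\
$\gamma$ & the complete bipartite graph with sides $\{a,p,q\}$ and $\{u,v,r\}$,\\
$\tau$ & the complete bipartite graph with sides $\{a,u,v\}$ and $\{p,q\}$.
\end{tabular}
\end{center}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,draw,inner sep=2pt}]
\foreach \k/\n/\pc/\ic in {0/\alpha/black/black,1/\beta/white/black,2/\gamma/black/white,3/\tau/white/black}{
 \node[dot,fill=\pc,label=left:$u$] (u\k) at (3.7*\k-0.9,0) {};
 \node[dot,fill=\pc,label=right:$v$] (v\k) at (3.7*\k+0.9,0) {};
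 \node[dot,fill=\ic,label=above:$p$] (p\k) at (3.7*\k,0.9) {};
 \node[dot,fill=\ic,label=below:$q$] (q\k) at (3.7*\k,-0.9) {};
 \draw (u\k)--(p\k)--(v\k)--(q\k)--(u\k);
 \node at (3.7*\k,-2) {$\n$};}
\draw (p0)--(q0);
\node[dot,fill=black,label=above:$r$] (r1) at (3.7,0) {};
\draw (u1)--(r1)--(v1);
\node[dot,fill=black,label=right:$r$] (r2) at (7.4,0) {};
\draw (p2)--(r2)--(q2);
\end{tikzpicture}
\caption{The four cores. The root is not drawn; its neighbors are black.}\label{cores}
\end{figure}

A \emph{chain} consists of a core with root $a$, a core with root $b$, and two disjoint paths, the \emph{rails}, joining the poles of one core to those of the other. A rail of length zero identifies two poles. In addition, the root of each $\tau$-core has a \emph{loose edge} to a non-root vertex outside that core, called its \emph{target}. The chain is \emph{tight} if every rail edge joins a pole of a $\tau$-core to the target of that core, and no target is the vertex $r$ of a $\gamma$-core. Each $\tau$-core accounts for at most one rail edge, so up to symmetry the tight chains are as follows.
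\begin{center}
\begin{tabular}{cclc}
$\tau$-cores & rail edges & remaining choice & number\\\hline
0&0& two cores from $\alpha,\beta,\gamma$ &6\\
1&0& the target is $p$ in $\alpha$, $\beta$ or $\gamma$ &3\\
1&1& the target is a pole of $\alpha$, $\beta$ or $\gamma$ &3\\
2&0& none: both targets are inner &1\\
2&1& one target is a pole, or both are &2\\
2&2& the edges are on one rail, or on both &2
\end{tabular}
\end{center}

Every chain, tight or not, is doubly non-planar. Indeed the poles of one core are joined by a path along the rails and through the other core that avoids the roots and passes through the target of the first core, if it has one. This path makes the first core, with its loose edge, non-planar.

\subsection{Verification}

\begin{proposition}\label{verify}
The $21+3+14+23+72=133$ graphs above are pairwise non-isomorphic obstructions with connectivity two.
\end{proposition}

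\begin{proof}
Let $G$ be one of them. It is $2$-connected and has a $2$-cut. It is non-apex, either as a ring or by Lemma~\ref{nonapex}. We find an apex of $G-e$ and of $G/e$ for every edge $e$, up to symmetry.

In a ring, use the vertex shared by the two Kuratowski graphs that do not contain $e$. In the other types, suppose first that $e$ lies in a patch. By Lemma~\ref{kur}(i) and gluing, it suffices to find an apex after that patch is replaced by an edge.

\case{Types 1(b), 2, 3(b) and 4.}
When the patch on $\{a,b\}$ is replaced by an edge, $x$ is an apex. For an edge of $K$ in Type 4, use $a$. When any other edge outside the patches is contracted, the new vertex is an apex. After deleting $aw$, or $ay$ in Type 2, use $x$; in Type 4 we take the patch on $\{a,b\}$ to be open. After deleting $ax$ in Type 1(b), use $w$.

\case{Type 1(a).}
We apply Lemma~\ref{kur}(i). For $e\in E(K)$ use $a$, unless $e=y_1y_2$, in which case use $b$. For $G/ax_1$ use the new vertex, and for $G-ax_1$ use $x_2$. If the patch is replaced by an edge and $x_1$ is deleted, then suppressing $a$ leaves $K-x_1$ and a vertex adjacent to at most $x_2,y_1,y_2$. This is planar unless these three vertices form the side of $K_{3,3}$ opposite $x_1$. In that case delete $x_2$ instead.

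\case{Type 5.}
Let $J$ be the rooted graph. It suffices to show that $J+ab$ is apex and that no $J-e$ or $J/e$ is doubly non-planar. For $K_{3,4}$, every edge lies in $J-a\cong K_{3,3}$ or $J-b\cong K_{3,3}$, and any vertex on the smaller side is an apex of $J+ab$.

In a crossed pair, $J-b$ is the Kuratowski graph $L_1+ax$ with $ax$ subdivided by $w_2$ and with $w_2x$ replaced by $L_2-b$. By Lemma~\ref{kur}(i) this replacement does not affect planarity. So deleting or contracting $aw_2$ or an edge of $L_1$ makes $J-b$ planar. Similarly $(J+ab)-x$ is planar, since it arises from the cycle $aw_1bw_2$ with chord $ab$ by two such replacements.

In a tight chain, the core of $b$ without its root can be drawn in a disc with the poles and $p$ on the boundary. So to prove a minor of $J-b$ planar we may replace this core by a path of length two between its poles, whose middle vertex takes the place of $p$. This turns $J-b$ into a subdivided Kuratowski graph, with one extra path between the poles if the core of $a$ is $\beta$ or $\gamma$. The edges of the core of $a$, its loose edge, and a rail edge from one of its poles to its target are unsubdivided edges of that Kuratowski graph. By Lemma~\ref{kur}(i), deleting or contracting one of them gives a planar graph. The disc can then be put back, except when we contracted a loose edge $e=ap$ with inner target $p$. But then $J/e-a=J-a-p$ is planar, because it lacks an edge of the core of $b$.

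A core without one pole can be drawn in a disc with its root, its other pole and $p$ on the boundary. If a rail is a single vertex $v$, the corresponding replacements turn $(J+ab)-v$ into a subgraph of the join of the edge $ab$ with a path, which is planar. In the one remaining chain, deleting a pole from $J+ab$ leaves two triangles sharing an edge, with two other edges replaced by a $4$-cycle and a $K_{2,3}$. This too is planar.

\medskip
It remains to distinguish the graphs. Replace every patch by an edge, regarding $K$ as a closed patch in Type 1(a) when the two pairs are equal. A ring becomes a triangle, and by inspection every other graph becomes $3$-connected. So the patches account for all $2$-cuts, and $G$ determines the reduced graph together with the positions and kinds of the patches. These data distinguish the types, since $C$ is non-planar in Type 1(a) and planar in Type 5, and they recover the choices counted in Types 1--4. In Type 5 the crossed pairs are those in which $C$ has a cut vertex, and this vertex recovers both $(L_i,w_i)$. The other $18$ rooted graphs differ in order, size or the number of common neighbors of the roots, except for the chains with cores $\beta,\beta$ and $\beta,\gamma$. Only the first of these has $C\cong K_{2,6}$.
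\end{proof}

From now on \emph{$G$ is an obstruction with connectivity two that is not a ring}. By Lemma~\ref{ring}, for every $2$-cut $\{a,b\}$ with $ab\notin E(G)$ there are two internally disjoint $ab$-paths in $J$.

\section{The 21 obstructions with a non-planar heavy component}\label{sec:21}

\begin{theorem}\label{t21}
If some $2$-cut $\{a,b\}$ has a non-planar heavy component, then $G$ has Type 1.
\end{theorem}

\begin{proof}
Let $H$ be a Kuratowski subgraph of $C$. No non-planar subgraph is disjoint from $H$, so $L$ is open and every $ab$-path in $J$ meets $H$. Take two internally disjoint such paths. Contract their initial and final segments outside $H$ to edges $ax_1,ax_2,by_1,by_2$ ending in $H$. These edges, $H$ and $L$ form a non-apex graph by Lemma~\ref{nonapex}, so they form $G$.

Lemma~\ref{nonapex} still applies after contracting an edge of $H$ at a vertex of degree two in $H$, unless that edge is $x_1x_2$ or $y_1y_2$. So either $H$ is a Kuratowski graph, or it has just one vertex of degree two, whose edges are $x_1x_2$ and $y_1y_2$. The latter gives Type 1(b). The former gives Type 1(a), for if the two pairs were the same edge, deleting it would leave a graph of Type 2.
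\end{proof}

\section{The 3 obstructions with planar heavy components and disjoint 2-cuts}\label{sec:3}

\begin{theorem}\label{t3}
If all heavy components are planar and $G$ has disjoint $2$-cuts, then $G$ has Type 2.
\end{theorem}

\begin{proof}
Let $L$ and $L'$ be the patches on disjoint $2$-cuts $\{a,b\}$ and $\{x,y\}$. By Lemma~\ref{apart}, each lies in the planar heavy component of the other cut. Hence both are open, and every $ab$-path in $J$ meets $\{x,y\}$. Of two internally disjoint such paths, one contains $x$ and the other $y$, so neither contains an inner vertex of $L'$. Contracting them to $axb$ and $ayb$ gives a minor of Type 2, which must be $G$.
\end{proof}

\section{The 37 obstructions with planar heavy components and intersecting 2-cuts}\label{sec:37}

Ten of these are the rings, which we have set aside.

\begin{theorem}\label{t37}
If all heavy components are planar and $G$ has at least two $2$-cuts, no two disjoint, then $G$ has Type 3(b) or Type 4.
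\end{theorem}

\begin{proof}
Let $L$ and $L'$ be the patches on $2$-cuts $\{a,b\}$ and $\{a,x\}$, and let $H$ be a Kuratowski subgraph of $G-a$. It avoids both light components, because $L-a$ and $L'-a$ are planar and are attached at single vertices. It contains $b$ and $x$, because the heavy components are planar.

Delete $H$ and the two light components from $G$, and let $X$ be the component containing $a$. Suppose that $X$ has no neighbor in $H-\{b,x\}$. Then it is adjacent to both $b$ and $x$, by Lemma~\ref{ring} applied to the two cuts. Contracting $X$ creates the edges $ab$ and $ax$, and hence a ring minor, a contradiction.

So contracting $X$ creates an edge $aw$ with $w\in H-\{b,x\}$. Reduce $H$ by Lemma~\ref{kur}(ii), keeping $b,x,w$ distinct. The graph $(H\cup L')+aw$ is $2$-connected and doubly non-planar, so $G=(H\cup L\cup L')+aw$ by Lemma~\ref{nonapex}.

If $H$ is a Kuratowski graph, then $G$ has Type 4, since with two closed patches $G-aw$ would be a ring. Otherwise $b,x,w$ form a branch of $H$. Its ends form a $2$-cut of $G$, which meets both $\{a,b\}$ and $\{a,x\}$, so its middle vertex is $w$. If $L$ were closed, $G/wx$ would contain a ring. So $L$ is open, as is $L'$ by symmetry, and $G$ has Type 3(b).
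\end{proof}

\section{The 72 obstructions with a planar heavy component and a unique 2-cut}\label{sec:72}

\begin{assumptions}\label{ass}
Throughout this section $\{a,b\}$ is the only $2$-cut of $G$, and $C$ is planar. The neighborhoods of $a$ and $b$ in $C$ are $A$ and $B$.
\end{assumptions}

The graph $J+ab$ is $3$-connected, since a cut of it with at most two vertices would be another cut of $G$. In a \emph{rooted minor} of $J$ the roots are neither deleted nor identified, and a vertex formed by contracting an edge at a root becomes that root.

\subsection{Minimality and cut vertices}

\begin{lemma}\label{minimal}
No proper rooted minor of $J$ is doubly non-planar. In particular $ab\notin E(G)$.
\end{lemma}

\begin{proof}
Otherwise some $J'\in\{J-e,J/e\}$ is doubly non-planar, where $e=uv$. By Lemma~\ref{nonapex} a vertex $c$ separates the roots in $J'$. Write $J'=J_a\cup J_b$, where $a\in J_a$, $b\in J_b$ and the parts share only $c$. Both parts are non-planar, since $J'-a-b$ is planar.

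Suppose that $J'=J/e$. As $J$ is $2$-connected, $c$ is the new vertex, so $\{u,v\}$ separates the roots in $J$. By $3$-connectivity, each component of $J_a-\{a,c\}$ or of $J_b-\{b,c\}$ is adjacent to both $u$ and $v$. Thus each side contains a $uv$-path that avoids the roots and can replace $e$ for the other side. So $J-e$ is doubly non-planar as well.

We may therefore assume that $J'=J-e$, with $u\in J_a-c$ and $v\in J_b-c$. By $3$-connectivity the vertices $a,u,c$ are distinct, and each component of $J_a-\{a,u,c\}$ is adjacent to all three. The same holds for $b,v,c$ in $J_b$. So $J/e$ contains $J_a$ and $J_b$ and is doubly non-planar. By the previous paragraph $\{u,v\}$ separates the roots in $J$. But these components give an $ab$-path through $c$ avoiding $u$ and $v$.
\end{proof}

Below, ``minimality'' refers to this lemma.

\begin{proposition}\label{cutvertex}
If $C$ has a cut vertex $x$, then $J$ is a crossed pair.
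\end{proposition}

\begin{proof}
Each component $X$ of $C-x$ is adjacent to $a$, $b$ and $x$. Say that $a$ \emph{uses} $X$ if $J[X\cup\{a,x\}]+ax$ is non-planar, and likewise for $b$. By gluing, each root uses some component. No component is used by both, or we could contract another component into $x$, contrary to minimality. Let $a$ use $X_1$ and $b$ use $X_2$, and choose $w_1\in B\cap X_1$ and $w_2\in A\cap X_2$.

Take a Kuratowski subgraph $H_1$ of $J[X_1\cup\{a,x\}]+ax$. It contains $a$, since $C$ is planar. Contract the connected graph $C[X_1\cup\{x\}]$ onto $H_1-a$. Then contract edges of $H_1-a$ until no vertex except possibly $a$ has degree two in $H_1$. Obtain $H_2$ in the same way. Now
\[\big((H_1-ax)\cup(H_2-bx)\big)+bw_1+aw_2\]
is a rooted minor of $J$. It is doubly non-planar, because $aw_2$ and the connected graph $H_2-b$ supply an $ax$-path, and symmetrically. So it equals $J$, and nothing was contracted. Moreover $ax\in E(H_1)$, since otherwise $aw_2$ could be deleted.

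Suppose that $a$ has only two neighbors $x,y$ in $H_1$. If $y=w_1$, then $b$ uses $X_1$. If $y\neq w_1$, then $J/ay$ is doubly non-planar, because $H_1-a-y$ is connected. Both are impossible. So $H_1$, and likewise $H_2$, is a Kuratowski graph.
\end{proof}

\subsection{The heavy component is not polyhedral}

\begin{proposition}\label{notpoly}
$C$ is not a subdivision of a $3$-connected graph.
\end{proposition}

\begin{proof}
Suppose that it is, and draw it in the plane. Faces and cofaciality refer to this drawing. By (F1) and minimality, $A$ and $B$ are minimal non-cofacial sets. We may assume that $2\le|A|\le|B|\le4$. If $|A|=2$, then contracting an edge at $a$ keeps $J-b$ non-planar. So, with the symmetric statement for $B$,
\begin{equation}\label{crit}
\text{if $|A|=2$, then $J-a-x$ is planar for each $x\in A$.}
\end{equation}

The proper minor $J+ab$ of $G$ has an apex $z$, necessarily in $C$. Fix a plane drawing $P$ of $(J+ab)-z$.

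\case{Claim}: If neighbors $a,b_1,b_2,b_3$ of $b$ occur in this cyclic order in $P$, and a face $f$ of $C$ contains $b_1$ and $b_3$ but not $b_2$, then $z\notin f$.

\smallskip
Suppose that $z\in f$. One of the two $b_1b_3$-arcs of $f$ avoids $z$. Since $A\not\subseteq f$, (F2) gives an $ab_2$-path with interior in $C-f$. These two paths form a crossing at $b$ in $P$, proving the claim.

\case{Case 1}: $|B|=4$.

Write $B=\{b_1,\dots,b_4\}$ and let $f_i$ be a face containing $B-b_i$. If $z\in B$, choose the labels so that $z=b_4$ and the order at $b$ is $a,b_1,b_2,b_3$. Then $f_2$ contradicts the claim. Otherwise let the order be $a,b_1,b_2,b_3,b_4$. The claim gives $z\notin f_2\cup f_3$. By Lemma~\ref{faces}(ii) there is a $b_1b_3$-path in $f_2$ disjoint from a $b_2b_4$-path in $f_3$. They form a crossing at $b$.

\case{Case 2}: $|B|=3$.

By Lemma~\ref{faces}(i), two components $U,V$ of $C-B$ are adjacent to all of $B$. We first show that $A$ misses one of them. Suppose that it meets both. If $z\notin U\cup V$, then $P$ has a $K_{3,3}$ minor with $U,V,b$ on one side, and with $a$ and two vertices of $B-z$ on the other. So assume that $z\in U$. Let the order at $b$ be $a,b_1,b_2,b_3$, and let $f$ be a face containing $b_1$ and $b_3$. By the claim, $z\notin f$. The two $b_1b_3$-arcs of $f$ cannot both meet $V$, since a path joining them in $V$ would have to meet a $b_1b_3$-path through $U$. An arc avoiding $V$ and an $ab_2$-path through $V$ now form a crossing at $b$. So we may assume that $A\cap V=\varnothing$.

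Suppose that $|A|=3$. By symmetry some component $V'$ of $C-A$ is adjacent to all of $A$ and misses $B$. If $V$ and $V'$ meet, then they are equal and $A=B$; in that event replace $V'$ by $U$. Each of the disjoint sets $V,V'$ is connected and has three neighbors, so it contains a branch vertex of $C$. Join these two vertices by three internally disjoint paths. Each path contains exactly one vertex of $A$ and one of $B$, and the segment between them avoids $V\cup V'$. Contracting these segments, $V$ and $V'$ gives $K_{3,4}$ as a rooted minor. By minimality $C=K_{2,3}$, which is not polyhedral.

Suppose that $A=\{x,y\}$. Then $x$ is cofacial with each vertex of $B$. This is clear if $x\in B$. Otherwise \eqref{crit} and Lemma~\ref{faces}(i) show that $B$ lies on a face of $C-x$, which must be the face created by deleting $x$. The same holds for $y$. Since $x$ and $y$ share no face, neither is in $B$, and we can join both to all of $B$ without crossings. Together with $V$ this gives a $K_{3,3}$ minor in a plane graph.

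\case{Case 3}: $A=\{x,y\}$, $B=\{r,s\}$, and each vertex of $A$ is cofacial with each vertex of $B$.

The four vertices are distinct. Suppose that $z$ is one of them, say $x$. In the drawing of $C-x$ the vertices $y,r,s$ are pairwise cofacial but not cofacial. So Lemma~\ref{faces}(i) gives a $K_{3,3}$ minor in $P/ab$.

Otherwise we may assume that the order at the new vertex of $P/ab$ is $x,y,r,s$. Take faces $f\ni x,r$ and $g\ni y,s$. Their intersection is empty or a path, and contains none of the four vertices. So some $xr$-arc of $f$ avoids $g$, and some $ys$-arc of $g$ avoids $f$. One of these two, say the first, avoids $z$. Together with a $ys$-arc of $g$ avoiding $z$, it forms a crossing in $P/ab$.

\case{Case 4}: $A=\{x,y\}$, $B=\{r,s\}$, and $x$ is not cofacial with $s$.

We have $A\ne B$ because $J+ab$ is $3$-connected. If $A$ and $B$ share a vertex, choose the labels so that $x=r$. Thus in any event $s\neq y$.

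For a vertex $v$ let $W_v$ be the union of the faces containing $v$, and put $O_v=C-V(W_v)$. The graph $W_v$ is a subdivided wheel or a theta, so its drawing is unique. Call a connected subgraph $Y$ of $O_v$ \emph{wide} if no face containing $v$ contains all neighbors of $Y$ in $W_v$. If $Y$ is wide, then adding an edge from $v$ to $Y$ makes $C[W_v\cup Y]$ non-planar, even after edges of $Y$ are contracted. By (F2), every component of $O_v$ is wide.

Let $X$ be the component of $O_s$ containing $r$. Since $x\notin W_s$ and $J-a-x$ is planar by \eqref{crit}, we have $x\in X$. Let $Y$ be the component of $O_x-s$ containing $y$. Since $J-b-s$ is planar, $Y$ is not wide. Hence $s$ has a neighbor $y'\in Y$, and there is a face $f\ni x$ such that all neighbors of $Y$ in $C$ lie in $f\cup\{s\}$.

The edge $sy'$ lies in the component of $O_x$ containing $y$, so contracting it keeps $J-b$ non-planar. By minimality it does not also lie in the component of $O_r$ containing $s$. Therefore $y'$ is cofacial with $r$.

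Let $Z$ be the union of the graphs $g-V(f)$ over all faces $g\ne f$ that meet $X$. Each of these graphs is connected, by (F3). Two faces other than $f$ that share an edge share a vertex outside $f$, because $f$ is induced. The faces other than $f$ around a vertex are linked successively by shared edges, and adjacent vertices of $X$ lie on a common face other than $f$. Hence $Z$ is connected. It contains $y'$ and avoids $f\cup\{s\}$, so $Z\subseteq Y\subseteq O_x$. But $x\in X$, so $Z$ contains the non-empty graph $W_x-V(f)$. This is a contradiction.
\end{proof}

\subsection{The 2-cuts of the heavy component}\label{sec:frames}

By Proposition~\ref{cutvertex} we may now assume that $C$ is $2$-connected. It is not a cycle, since $J-b$ is non-planar.

Call a $2$-cut of a $2$-connected graph \emph{trivial} if its vertices are non-adjacent and it leaves exactly two components, one of them a single vertex. A $2$-connected plane graph that is neither a cycle nor polyhedral has a non-trivial $2$-cut consisting of branch vertices: suppress the vertices of degree two, and take the ends of two parallel edges or, if there are none, a $2$-cut. So $C$ has a non-trivial $2$-cut.

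Let $\{u,v\}$ be a $2$-cut of $C$ and $X$ a component of $C-\{u,v\}$. Form $J_X$ from $J[X\cup\{u,v,a,b\}]-uv$ by adding a vertex $t$ adjacent to $u$, to $v$, and to each root that has a neighbor in $C$ outside $X\cup\{u,v\}$. The graph $C_X=J_X-a-b$ is planar and $2$-connected, and $J_X-b$ is a minor of $J-b$. We say that $a$ \emph{lives in} $X$ if $J_X-b$ is non-planar. We say that $a$ is \emph{spread} at $\{u,v\}$ if it is adjacent to at least three components, which gives a $K_{3,3}$ minor in $J-b$. The same terms apply to $b$.

\begin{lemma}\label{live}
Let $\{u,v\}$ be a $2$-cut of $C$.
\begin{enumerate}
\item Each root is spread or lives in some component.
\item Suppose that $a$ lives in $X$ and is adjacent to a component $Z\ne X$, and that there is a third component. Then $J-b$ stays non-planar when $Z$ is contracted into $a$.
\item If both roots live in the same component, then the cut is trivial.
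\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $a$ does neither. If it is adjacent to at most one component, then gluing shows that $J-b$ is planar. If it is adjacent to two, say $X$ and $Y$, then removing $t$ from drawings of $J_X-b$ and $J_Y-b$ gives drawings in two discs with $a,u,v$ on the boundary. Identify the boundaries and glue in the rest of $C$ along the arc $uv$. Again $J-b$ is planar, a contradiction.

(ii) Contract the third component to a vertex $t$. We obtain $J[X\cup\{u,v,a\}]-uv$ together with the cycle $autv$. In a plane drawing of this graph, the connected set $X$ would lie on one side of the cycle. The edge $at$ could be added on the other side, making $J_X-b$ planar.

(iii) Let both roots live in $X$. If some other component is adjacent to every root that is adjacent to $t$, then $J_X$ is a rooted minor of $J$. So $J=J_X$ and the cut is trivial. Otherwise there are distinct components $Z,Z'\ne X$ adjacent to $a,b$ respectively. Contract $Z$ into $a$. Then $J-b$ stays non-planar by (ii), and $J-a$ stays non-planar because $Z'$ serves as $t$. This contradicts minimality.
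\end{proof}

Suppose now that $\{u,v\}$ is non-trivial and $a$ lives in $X$. Then $b$ does not live in $X$, so it is spread or lives in another component $Y$. In the latter case it has a neighbor in $Y$, since $u,t,v$ are cofacial in $C_Y$. In either case $bt$ is an edge of $J_X$, and $b$ needs very little of $X$:
\begin{quote}
$(\dagger)$ $J-a$ stays non-planar when $X$ is replaced by a $uv$-path, provided that this path has an interior vertex adjacent to $b$ if $B\cap X\neq\varnothing$.
\end{quote}
Fix $w\in B\cap X$, or put $w=t$ if there is no such vertex. Any cycle of $C_X$ through $t$ and $w$ provides a path as in $(\dagger)$.

Call the neighbors of $a$ in $J_X$ \emph{marks}. A \emph{frame} is a subdivision of $K_4$ whose four branch vertices are marks, or a theta with a chosen mark in the interior of each branch. Joining $a$ to these four or three marks gives a Kuratowski subgraph.

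\begin{lemma}\label{frame}
If $a$ lives in a component $X$ of a non-trivial $2$-cut $\{u,v\}$, then $C_X$ contains a frame.
\end{lemma}

\begin{proof}
We use induction on $|X|$. The graph $C_X$ is not a cycle, since $J_X-b$ is non-planar.

\case{Case 1}: $C_X$ is not polyhedral.

Take a non-trivial $2$-cut $\{u',v'\}$ of $C_X$ consisting of branch vertices. It avoids $t$ and differs from $\{u,v\}$. So it is also a non-trivial $2$-cut of $C$. The component containing $t$ corresponds to a component $X'$ of $C-\{u',v'\}$, and the other components are proper subsets of $X$. Passing from $J$ to $J_{X'}$ replaces $X$ by a connected set that is still adjacent to $u$ and $v$, and to $b$ if $X$ was. By $(\dagger)$, $b$ lives in $X'$, and so $a$ does not.

If $a$ is spread at $\{u',v'\}$, then three components of $C_X-\{u',v'\}$ contain marks. By $2$-connectivity each carries a $u'v'$-path through a mark, and these paths form a frame. Otherwise $a$ lives in a component $X''\subsetneq X$, and $C_{X''}$ has a frame by induction. Replace the added path of length two in $C_{X''}$ by a $u'v'$-path in $C_X-X''$, choosing one with an interior mark if the added vertex is a mark. This gives a frame in $C_X$.

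\case{Case 2}: $C_X$ is polyhedral.

By (F1) there is a minimal non-cofacial set of marks. If it has three or four vertices, Lemma~\ref{faces} gives a frame. Suppose that it is $\{x,y\}$. At least one of these vertices, say $y$, is not on the branch through $t$; in particular $y\in X$. Contracting $ay$ keeps $J-b$ non-planar, so $J-a-y$ is planar by minimality. By $(\dagger)$, no cycle of $C_X-y$ contains $t$ and $w$.

Deleting $y$ and the interiors of the branches containing it leaves a $2$-connected subgraph of $C_X$ that contains $t$. So $w$ is among the deleted vertices. Hence $w\ne t$, and every face containing $w$ contains $y$. The same conclusion cannot hold for $x$, so $x$ is on the branch through $t$, and every face containing $t$ contains $x$. Thus $t$ and $w$ are not cofacial. Both are adjacent to $b$ in $J_X$, so $b$ lives in $X$, a contradiction.
\end{proof}

\subsection{Assembling the two sides}

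\begin{theorem}\label{t72}
Under Assumptions~\ref{ass}, $G$ has Type 5.
\end{theorem}

\begin{proof}
It remains to treat the case in which $C$ is $2$-connected. It suffices to find $K_{3,4}$ or a chain as a rooted minor of $J$, for then $J$ equals this minor, and a chain equal to $J$ is tight. Indeed, a rail edge that violates tightness could be contracted, leaving a chain. And if a target is the vertex $r$ of a $\gamma$-core, then contracting the rails, and contracting an inner vertex of the $\tau$-core into its root, gives a proper rooted minor containing $K_{3,4}$.

Choose a non-trivial $2$-cut $\{u,v\}$ of $C$. If possible choose one at which a root is spread, and call that root $b$. Suppose that both roots are spread there. Contract each component to a vertex and keep three such neighbors for each root. According as the two triples share three, two, one or no vertices, we obtain $K_{3,4}$ or a chain with cores $\tau,\tau$, or $\tau,\beta$, or $\beta,\beta$. So we may assume that $a$ lives in a component $X$.

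\case{Step 1}: The side of $a$.

Choose a frame $N$ in $C_X$, containing $t$ if possible. If $t\notin N$, let $Q$ be a path through $t$ that meets $N$ exactly in its ends $u',v'$; otherwise let $Q$ be empty. Then $N\cup Q$ is $2$-connected and meets $X$. If $w\notin N\cup Q$, contract a shortest path in $X$ from $w$ to $N\cup Q$. Discard the rest of $C_X$. By $(\dagger)$ these operations keep $J$ doubly non-planar, so in fact $C_X=N\cup Q$.

Suppose that $t\in N$, and take the ends of its branch as poles. Then $a$ and the other branches form an $\alpha$-core or a $\tau$-core, possibly with subdivided edges not incident with $a$. The branch through $t$ gives disjoint paths from the poles to $u$ and $v$. For a $\tau$-core, the third mark is $t$ or a vertex of these paths other than a pole, and $a$ is spread at the poles.

Suppose that $t\notin N$, and let $H$ be the Kuratowski subgraph formed by $N$ and $a$. The vertices $u',v'$ are not on a common branch of $H$, since otherwise rerouting that branch along $Q$ would give a frame containing $t$. By Lemma~\ref{kur}(ii) we can contract $H$ to a Kuratowski graph without identifying any two of $u'$, $v'$ and $w$. No edge at $a$ is contracted, and $J$ stays doubly non-planar by $(\dagger)$. So $H$ is already a Kuratowski graph, in which $u',v'$ are non-adjacent. That is, $H$ is a $\beta$-core or a $\gamma$-core with poles $u',v'$, and $Q-t$ joins the poles to $u$ and $v$.

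In either case, remove any subdivisions of the core by contracting them toward inner vertices. This does not identify $w$ with $u$ or $v$.

\case{Step 2}: The side of $b$.

If $b$ is not spread at $\{u,v\}$, then no root is spread at any cut. So $b$ lives in a component other than $X$, Step 1 applies to $b$ as well, and neither core is a $\tau$-core. The two cores and their paths to $u$ and $v$ form a chain.

If $b$ is spread, fix three components adjacent to it. There is no further component $Z\neq X$: we could delete $Z$ if it is not adjacent to $a$, and otherwise contract it into $a$ by Lemma~\ref{live}(ii). Contract each component other than $X$ to a vertex. With $b,u,v$ these vertices form a $\beta$-core if $X$ is not among the three components, and a $\tau$-core with target $w$ if it is. If $a$ has a $\tau$-core, take its third mark as the target, unless that mark is $t$. In that case $a$ is adjacent to an inner vertex of the core of $b$, which serves as the target. Again we have a chain.
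\end{proof}

Rings have Type 3, and Theorems \ref{t21}, \ref{t3}, \ref{t37} and \ref{t72} cover every other obstruction with connectivity two. Together with Proposition~\ref{verify}, this proves Theorem~\ref{main}.

\end{document}
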